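\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmhp}{Theorem HPK}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\fa{\mathfrak a}
\newcommand\ga{\widehat{\mathfrak g}}
\newcommand\ha{\widehat{\mathfrak h}}
\newcommand\na{\widehat{\mathfrak n}}
\newcommand\wa{\widehat{\mathfrak a}}
\newcommand\ba{\widehat{\mathfrak b}_{\mathfrak a}}
\newcommand\Wa{\widehat W}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Sp{\mathbb S}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
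\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Ima{Im}

\begin{document}
\title{The affine Vogan conjecture for arbitrary reductive pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kac, M\"oseneder Frajria and Papi stated an affine analogue of Vogan's conjecture on Dirac cohomology, and later withdrew its proof. We prove the statement for every reductive pair and every twist, without their centralizer hypothesis, at every level $k$ such that $k+g$ is not a nonpositive rational number. It applies to highest weight modules and to modules induced from Harish-Chandra modules. A second argument treats irreducible modules with regular rational highest weight at negative level.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $\g$ be a complex semisimple Lie algebra, endowed with a positive rational multiple $(\ ,\ )$ of the Killing form, and let $2g$ be the eigenvalue of the Casimir operator on $\g$. Let $(\g,\fa)$ be a reductive pair: $\fa$ is a reductive subalgebra on which the form is nondegenerate. Set $\p=\fa^\perp$. For an operator $A$ on a vector space $B$, write
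$$H(B,A)=\Ker A/(\Ker A\cap\Ima A).$$
The Dirac cohomology of a $\g$-module is obtained by applying this to Kostant's cubic Dirac operator on the tensor product with the spinors of $\p$. The following result was conjectured by Vogan and proved by Huang and Pand\v zi\'c \cite{HP} for symmetric pairs. Kostant \cite{K3} extended it to reductive pairs.

\begin{thmhp}
If a $\g$-module has infinitesimal character $\xi$ and a highest weight $\mu$ of $\fa$ occurs in its Dirac cohomology, then $\mu+\rho_\fa$ is conjugate to $\xi$ under the Weyl group of $\g$.
\end{thmhp}

Now let $\sigma$ be a semisimple automorphism of $\g$ with eigenvalues of modulus one, preserving $\fa$. Let $\ga$ and $\wa$ be the twisted affine algebras, $\ha$ the Cartan subalgebra of $\ga$, and $\Wa$ its Weyl group. From here on $\rho$ and $\rho_\fa$ denote the affine Weyl vectors. If $M$ is a restricted $\ga$-module of level $k$ and $F_\p$ is the fermionic Fock space of $\p$, the Dirac operator $D$ of Kac and Todorov \cite{KT} acts on $M\otimes F_\p$ and commutes with $\wa$. So
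$$H_D(M)=H(M\otimes F_\p,D)$$
is an $\wa$-module. For integrable $M$ it was computed, under various hypotheses on $\fa$, in \cite{L,KMP,KMP2}.

Let $M$ have highest weight $\Lambda$, and let $\mu$ be a highest weight occurring in $H_D(M)$. Theorem 1.1 of \cite{KMP} asserts that holomorphic $\Wa$-invariant functions take the same value at $\Lambda+\rho$ and at $\mu+\rho_\fa$. It assumes that $\operatorname{Re}(k+g)>0$, and that the centralizer in $\g^\sigma$ of a Cartan subalgebra of $\fa^\sigma$ is a Cartan subalgebra. In the corrigendum \cite{Cor} the authors report that Lemma 8.6(2) of \cite{KMP} is incorrect, which invalidates the proof. They recover the result, in the form $\mu+\rho_\fa\in\Wa(\Lambda+\rho)$, when $\operatorname{Re}(k+g)>0$, $\g$ is simple, $\sigma=1$, and $\fa$ has equal rank and satisfies a further assumption. They verify that assumption when $\fa$ is a Cartan subalgebra. We know of no more general result.

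We prove the statement of \cite{KMP} without the centralizer hypothesis, for more levels and for more modules. Let $\ga_0=\g^\sigma\oplus\C K\oplus\C d$. Let $Y$ be any $\ga_0$-module having the infinitesimal character of the highest weight $\xi-\rho$. We call
$$I(Y)=U(\ga)\otimes_{U(\ga_0\oplus\ga_{>0})}Y,\qquad \ga_{>0}Y=0,$$
a \emph{standard module with parameter $\xi$}; here $\ga_{>0}$ is the part of positive degree in the loop variable. A restricted module is \emph{of type $\xi$} if it has an increasing filtration whose quotients are subquotients of standard modules with parameters in $\Wa\xi$. Let $\ba$ be the Borel subalgebra of $\wa$.

\begin{theorem}\label{main}
Let $\xi\in\ha^*$ satisfy $\xi(K)=k+g\notin\Q_{\le0}$. Let $M$ be a $\ga$-module of level $k$ and type $\xi$ on which $\ba$ acts locally finitely. If a highest weight $\wa$-module of highest weight $\mu$ is a subquotient of $H_D(M)$, then
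$$\mu+\rho_\fa\in\Wa\xi .$$
\end{theorem}

Section \ref{basic} explains how $\mu+\rho_\fa$ is viewed in $\ha^*$. The theorem applies to every highest weight module, with $\xi=\Lambda+\rho$, and more generally to every module in category $\mathcal O$ whose irreducible subquotients have highest weights in $\Wa\xi-\rho$. It also applies to all subquotients of $I(Y)$ when $Y$ is an irreducible Harish-Chandra module for $(\g^\sigma,\fa^\sigma)$, which is the setting of Vogan's original conjecture. Every $\mu$ allowed by the theorem occurs for some $M$ of type $\xi$ (Lemma \ref{nonvan}).

The conclusion is false at $k+g=0$ (Remark \ref{critical}). At the remaining levels we prove it for regular rational weights.

\begin{theorem}\label{negative}
Suppose that $k+g\in\Q_{<0}$ and that $\Lambda$ is a weight of level $k$ with $(\Lambda+\rho,\alpha)\in\Q\setminus\{0\}$ for all real roots $\alpha$ of $\ga$. Suppose that the Cartan subalgebra of $\fa^\sigma$ is spanned by elements with real eigenvalues on $\g$. Then the conclusion of Theorem \ref{main} holds for the irreducible module $M=L(\Lambda)$ and $\xi=\Lambda+\rho$.
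\end{theorem}

The condition on $\fa$ holds, for instance, if $\fa$ is semisimple or if $\fa^\sigma$ has the rank of $\g^\sigma$. We do not settle the other cases with $k+g\in\Q_{<0}$, in particular that of singular or irrational weights.

The main difficulty is that $D^2$ need not be semisimple, so $H_D$ is not the cohomology of a complex. This difficulty disappears at weights that are dominant for $\wa$. There we compare $D$ with the differential of nilpotent Lie algebra cohomology, as is done in finite dimensions in \cite{K2,HPR}. To reach a dominant weight we use an exact functor that commutes with $H_D$. It is a variant of Enright's completion \cite{E,De} built from Mathieu's twisted localization \cite{M} (see also \cite{GS}), and it is made exact by adjoining logarithms, as in the construction of nearby cycles. This functor leaves category $\mathcal O$, so we need a form of the Casselman--Osborne theorem \cite{CO} for a larger class of modules. We obtain it from the quadratic Casimir operator alone, by the Jantzen--Zuckerman device of tensoring with integrable modules. Nothing from \cite[\S8]{KMP} is used.

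The paper is organized as follows. Sections \ref{basic} and \ref{dirac} fix notation and recall the Dirac operators. Section \ref{refl} introduces the functors, and Section \ref{co} contains the Casselman--Osborne theorem. Theorems \ref{main} and \ref{negative} are proved in Sections \ref{vogan} and \ref{neg}. Two technical proofs are deferred to Section \ref{tech}.

\section{Basic definitions}\label{basic}
\subsection{Affine algebras and their modules}
We work in the setting of \cite[\S3]{KMP}. Let $\g^{\bar r}$ be the $e^{2\pi ir}$-eigenspace of $\sigma$, and set
$$L\g=\bigoplus_{r\in\R}t^r\otimes\g^{\bar r},\qquad \ga=L\g\oplus\C K\oplus\C d.$$
We fix a triangular decomposition $\g^{\bar0}=\n_-\oplus\h_0\oplus\n$ in which each summand is the sum of its intersections with $\fa$ and $\p$, and which induces a triangular decomposition of $\fa^{\bar0}$. In particular $\h_0=\h_\fa\oplus\h_\p$. This gives $\ga=\na_-\oplus\ha\oplus\na$ and $\wa=\na_{\fa,-}\oplus\ha_\fa\oplus\na_\fa$, and $\ba=\ha_\fa\oplus\na_\fa$. Let $\delta\in\ha^*$ be given by $\delta(d)=1$ and $\delta(\h_0+\C K)=0$. The \emph{level} of $x\in\ha^*$ is $x(K)=(x,\delta)$, and $|x|^2$ means $(x,x)$. The level of $\rho$ is $g$. We set $\kappa=k+g$.

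All modules are restricted, with central elements acting by scalars. We do not assume that $\ha$ acts semisimply. Filtrations are increasing, exhaustive, well ordered and continuous at limit ordinals. The Casimir operators $\Omega$ of $\ga$ and $\Omega_\fa$ of $\wa$ are normalized to act on highest weight modules by $|\Lambda+\rho|^2$ and $|\mu+\rho_\fa|^2$.

The algebra $\wa$ has one central element $K_i$ for each eigenvalue $2g_i$ of the Casimir operator of $\fa$, and it maps to $\ga$ by $K_i\mapsto K$. On $M\otimes F_\p$ the element $K_i$ acts by $\kappa-g_i$. If $\mu$ is a weight of such an $\wa$-module $N$, we regard $\eta=\mu+\rho_\fa$ as the element of $\ha^*$ that has level $\kappa$, vanishes on $\h_\p$, and has the given values on $\h_\fa\oplus\C d$. Roots of $\wa$ are viewed in $\ha^*$ in the same way, with level $0$. We write $N_{[\eta]}$ for the generalized $\mu$-weight space and $L_\fa[\eta]$ for the irreducible module of highest weight $\mu$. The \emph{parameter} of a highest weight module is $\Lambda+\rho$, respectively $\mu+\rho_\fa$.

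A module is \emph{$\ba$-finite} if $\ba$ acts locally finitely. Each of its cyclic $\wa$-submodules then has a finite filtration by highest weight modules, so $\Omega_\fa$ acts locally finitely.

\subsection{Rational structures}
By \cite[\S3]{KMP2}, the affinization of each minimal $\sigma$-stable ideal of $\g$ is an affine Kac--Moody algebra, and $(\rho,\alpha^\vee)=1$ for all simple roots. The roots are obtained from those of an automorphism of finite order by a map $\alpha\mapsto\alpha+\alpha(h)\delta$ with $h\in\h_0$ real. Let $Q$ be the root lattice and $Q_+$ the monoid generated by the positive roots. Then $\Q Q$ is a $\Q$-form of $\delta^\perp$ containing $\delta$. On it the form is rational and positive semidefinite, with radical $\Q\delta$.

Put $\omega=\rho-\frac{|\rho|^2}{2g}\delta$ and $E=\Q Q\oplus\Q\omega$. This is a $\Wa$-stable $\Q$-form of $\ha^*$ on which the form is rational. The group $\Wa$ acts properly discontinuously on the elements of positive level of $E_\R=\R E$, and each such element $x$ has a unique dominant conjugate $x^+$. Let $P_+$ be the set of dominant integral elements of $E$ of positive level, and set
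$$\cK=\{\beta\in E\mid(\beta,\lambda)\ge0\text{ for all }\lambda\in P_+\}\supset Q_+ .$$

\begin{lemma}\label{ineq}\
\begin{enumerate}
\item Let $0\ne\beta\in\cK$. Then $|\beta|^2\ge0$ and $(\omega,\beta)>0$. If $y\in E$ is dominant of positive level, then $(y,\beta)\ge0$ and $2(y,\beta)+|\beta|^2>0$.
\item Let $\lambda\in P_+$ and suppose $\Wa\nu\subset\lambda-Q_+$. Then $|\nu|^2\le|\lambda|^2$, and $(x,\nu)\le(x^+,\lambda)$ for all $x\in E_\R$ of positive level.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $P_++\Q\delta=P_+$, we have $\beta\in\Q Q$, so $|\beta|^2\ge0$. A positive multiple of $y$ lies in $P_+$, so $(y,\beta)\ge0$. The inequality is strict at the interior point $\omega$ of the chamber. If $|\beta|^2=0$, then $\beta=r\delta$ with $r>0$, and $(y,\beta)>0$.

(2) We have $|\lambda|^2-|\nu|^2=(\lambda-\nu^+,\lambda+\nu^+)\ge0$. If $wx=x^+$, then $(x,\nu)=(x^+,w\nu)\le(x^+,\lambda)$.
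\end{proof}

Call a $\Q$-linear map $\ell:\C\to\Q$ \emph{admissible} if $\ell(1)=1$ and $\ell(\kappa)>0$. Such maps exist exactly when $\kappa\notin\Q_{\le0}$. We extend $\ell$ to a map $\ha^*=\C\otimes_\Q E\to E$. It is $\Wa$-equivariant, it is the identity on $E$, and $(\ell x,y)=\ell((x,y))$ for $y\in E$.

Let $Q_{\fa,+}$ be the monoid generated by the positive roots of $\wa$. We say that $\eta$ is \emph{$\fa$-dominant} if $|\eta+\beta|^2\ne|\eta|^2$ for all nonzero $\beta\in Q_{\fa,+}$.

\begin{lemma}\label{chain}
Let $\eta\in\ha^*$ have level $\kappa\notin\Q_{\le0}$. There are simple real roots $\alpha_1,\dots,\alpha_n$ of $\wa$ such that, with $\eta_0=\eta$ and $\eta_i=s_{\alpha_i}\eta_{i-1}$, we have $(\eta_{i-1},\alpha_i^\vee)\notin\Z_{>0}$ for all $i$, and $\eta_n$ is $\fa$-dominant.
\end{lemma}
The proof is in Section \ref{pfchain}.

\section{Dirac operators}\label{dirac}
Brackets of odd operators are anticommutators, and tensor products are graded. The fermions $\bar x$, $x\in L\g$, satisfy $[\bar x,\bar y]=(x,y)$, where $(t^r\otimes a,t^s\otimes b)=\delta_{r,-s}(a,b)$. They act on the Fock space
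$$F_\g=F_\p\otimes F_\fa=\textstyle\bigwedge\na_-\otimes\Sp,\qquad F_\fa=\bigwedge\na_{\fa,-}\otimes\Sp_\fa .$$
Here $\na_-$ acts by exterior multiplication and $\na$ by contraction, and $\Sp=\Sp_\p\otimes\Sp_\fa$ is the finite dimensional graded module of the Clifford algebra of $\h_0$ used in \cite[\S3.2]{KMP}.

The algebra $\ga$ acts on $F_\g$ with level $g$, and $\wa$ acts on $F_\p$ and $F_\fa$. The spaces $\Sp$ and $\Sp_\fa$ have weights $\rho$ and $\rho_\fa$. On these Fock spaces, and on integrable highest weight $\ga$-modules, the finite parts of the weights in $d$-degree $-n$ are $O(\sqrt n)$. Hence real root vectors of $\wa$ act locally nilpotently on all of them, and $F_\g$ is an integrable $\ga$-module.

Let $X$ be a $\ga$-module of level $k$. Let $\{x_i\}$ be a basis of $L\g$ made of weight vectors, with dual basis $\{x^i\}$. The operator $G_0$ of \cite[\S4]{KMP} on $X\otimes F_\g$ has the form
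\begin{equation}\label{Dg}
D_\g=\sum_ix_i\otimes\bar x^i-\tfrac16\sum_{i,j}1\otimes{:}\overline{[x_i,x_j]}\,\bar x^i\bar x^j{:}+1\otimes\bar h_*
\end{equation}
for a certain $h_*\in\h_0$. Let $\ga$ act diagonally on $X\otimes F_\g$. By \cite[\S4]{KMP}, $D_\g$ commutes with $\ha$, and for $x\in t^r\otimes\g^{\bar r}$
\begin{equation}\label{rel}
[D_\g,\bar x]=x,\qquad[x,D_\g]=\kappa r\bar x,\qquad 2D_\g^2=\Omega\otimes1-2\kappa d.
\end{equation}
The same construction for the $\wa$-module $N=X\otimes F_\p$ gives $D_\fa$ on $N\otimes F_\fa$. One has $D_\g-D_\fa=D\otimes1$, where $D$ has the form \eqref{Dg} with $\p$ in place of $\g$ and brackets projected to $\p$. The operator $D$ commutes with $\wa$, and
\begin{equation}\label{square}
2D^2=\Omega\otimes1-\Omega_\fa .
\end{equation}

Set $C(X)=X\otimes\bigwedge\na_-$, with the action of $\ha$ shifted by $\rho$, so that $X\otimes F_\g=C(X)\otimes\Sp$. We decompose \eqref{Dg} by exterior degree. All its terms have weight zero. So those containing a fermion from $\h_0$ contain exactly one and have degree $0$, while the others have degree $\pm1$. The first relation in \eqref{rel} identifies the part of degree $0$, and we get
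\begin{equation}\label{split}
D_\g=\partial^++D^0+\partial^-,\qquad D^0=\sum_ih_i\bar h_i ,
\end{equation}
with $\{h_i\}$ an orthonormal basis of $\h_0$. The operators $\partial^\pm$ act on $C(X)$, have degree $\pm1$ and commute with $\ha$. If $\{e_a\}$ is a basis of $\na$, then
$$\partial^+=\sum_ae_a\otimes\bar e^a-\tfrac12\sum_{a,b}1\otimes\bar e^a\bar e^b\,\overline{[e_a,e_b]}$$
is the Chevalley--Eilenberg differential, which involves only the action of $\na$. Let $q\in\C[\ha^*]$ be the polynomial $\theta\mapsto|\theta|^2$. Comparing degrees in the last relation of \eqref{rel} gives
\begin{equation}\label{laplace}
(\partial^\pm)^2=0,\qquad 2[\partial^+,\partial^-]=\Omega\otimes1-q .
\end{equation}
We write $H_\n(X)$ for the cohomology of $(C(X),\partial^+)$. It is a $\C[\ha^*]$-module. For any such module, a subscript $\theta\in\ha^*$ denotes localization at the maximal ideal of $\theta$.

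Likewise $D_\fa=\partial^+_\fa+D^0_\fa+\partial^-_\fa$ with respect to the degree in $\bigwedge\na_{\fa,-}$. Write $D^0=D^0_\fa+D^0_\p$. The operator $T=D_\g-D^0_\fa$ then has two expressions:
\begin{equation}\label{T}
T=\partial^++D^0_\p+\partial^-=D\otimes1+\partial^+_\fa+\partial^-_\fa .
\end{equation}
By the first one, $T$ commutes with $\ha$, and
\begin{equation}\label{T2}
[T,\bar h]=h\quad(h\in\h_\p),\qquad 2T^2=\Omega\otimes1-q_\fa .
\end{equation}
Here $q_\fa=\sum h_i^2+2\kappa d$, the sum being over an orthonormal basis of $\h_\fa$.

\section{Reflection functors}\label{refl}
Fix a simple real root $\alpha$ of $\wa$, with $\mathfrak{sl}_2$-triple $e,\alpha^\vee,f$. The operators $\ad e$ and $\ad f$ are nilpotent on $\wa$ and on $\ga$, although $e$ and $f$ need not be root vectors of $\ga$. Let
$$\cP=\bigoplus_{s\in\C}u^s\,\C[\log u].$$
This is a torsion free, hence flat, $\C[u]$-module. For a module $X$ over $\wa$ or $\ga$, let $u$ act on $X$ as $f$ and put $\cL X=\cP\otimes_{\C[u]}X$. If $a\in\operatorname{End}X$ is killed by a power of $\ad f$, set
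\begin{equation}\label{action}
\cL(a)(\phi\otimes v)=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\phi^{(j)}\otimes\big((\ad f)^ja\big)v .
\end{equation}

\begin{lemma}\label{loc}
Formula \eqref{action} makes $\cL=\cL_\alpha$ an exact functor on $\wa$-modules and on $\ga$-modules, commuting with directed unions. Let $X$ be a $\ga$-module.
\begin{enumerate}
\item The Casimir operator of $\cL X$ is $1\otimes\Omega$.
\item $\cL X\otimes L(\lambda)\cong\cL(X\otimes L(\lambda))$ as $\ga$-modules, for $\lambda\in P_+$.
\item $\cL X\otimes F_\p\cong\cL(X\otimes F_\p)$ as $\wa$-modules, and the Dirac operator of $\cL X$ corresponds to $1\otimes D$.
\end{enumerate}
\end{lemma}
The proof is in Section \ref{pfloc}. Let $\Theta X=\Theta_\alpha X$ be the set of vectors of $\cL X$ killed by a power of $e$. It is a submodule, because $\ad e$ is nilpotent.

\begin{prop}\label{theta}\
\begin{enumerate}
\item $\Theta$ preserves $\ba$-finite modules and is exact on them.
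\item $H_D(\Theta X)\cong\Theta H_D(X)$ for every $\ba$-finite $\ga$-module $X$.
\item If $(\eta,\alpha^\vee)\notin\Z_{>0}$, then $L_\fa[s_\alpha\eta]$ is a subquotient of $\Theta L_\fa[\eta]$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $X$ be $\ba$-finite. By \eqref{action}, the action of $h\in\ha_\fa$ on $\cL X$ is induced by the operator
\begin{equation}\label{cartan}
1\otimes h-\alpha(h)\,u\partial_u\otimes1
\end{equation}
on $\cP\otimes_\C X$, which is locally finite. Write $\na_\fa=\C e\oplus\mathfrak u$, where $\mathfrak u$ is the sum of the other root spaces. Then $[f,\mathfrak u]\subset\mathfrak u$. A finite dimensional $\ba$-submodule $Y\subset X$ is killed by a power of $\mathfrak u$. So by \eqref{action}, $U(\mathfrak u)(\phi\otimes Y)$ lies in a finite sum of spaces $\phi^{(j)}\otimes Y$. Thus $\ha_\fa$, $\mathfrak u$ and $e$ all act locally finitely on $\Theta X$. By the PBW theorem so does $\ba$.

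We claim that $e$ is surjective on $\cL X$. The element $c=4fe+(\alpha^\vee+1)^2$ commutes with the triple and is locally finite on $X$. So $X$ is the union of finite dimensional subspaces $Y$ stable under $c$ and $\alpha^\vee$. On the image of $\cP\otimes_\C Y$ in $\cL X$, the operator $4fe$ is induced by
$$1\otimes c-\big(1\otimes(\alpha^\vee+1)-2u\partial_u\otimes1\big)^2 .$$
In a suitable basis of $Y$ this is a triangular matrix whose diagonal entries are nonzero polynomials in $u\partial_u$. Every such polynomial is surjective on $\cP$, because $\cP$ contains all powers of $\log u$. Hence $fe$ is surjective on $\cL X$. Since $f$ acts as $u$, which is invertible, the claim follows.

The snake lemma now shows that $X\mapsto\Ker(e^n|\cL X)$ is exact for each $n$. So is the union $\Theta$ of these functors.

(2) As $e$ is locally nilpotent on $F_\p$, Lemma \ref{loc}(3) identifies $\Theta X\otimes F_\p$ with $\Theta(X\otimes F_\p)$, and its Dirac operator with $\Theta(D)$. An exact functor commutes with kernels, images, intersections and quotients.

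(3) Let $s=(\eta,\alpha^\vee)$ and let $v$ be the highest weight vector, so $\alpha^\vee v=(s-1)v$. Since $s\notin\Z_{>0}$, the module $\C[f]v$ is free. By flatness, $z=u^s\otimes v\ne0$. Formula \eqref{action} gives $\mathfrak uz=0$ and
$$ez=su^{s-1}\otimes\alpha^\vee v-s(s-1)u^{s-2}\otimes fv=0 .$$
By \eqref{cartan}, $z$ generates a highest weight module with parameter $\eta-s\alpha=s_\alpha\eta$.
\end{proof}

\section{An affine Casselman--Osborne theorem}\label{co}
Let $\cC(\xi)$ be the class of $\ga$-modules having a filtration whose quotients are subquotients of modules
$$\cL_{\alpha_1}\cdots\cL_{\alpha_n}I .$$
Here $n\ge0$, the $\alpha_i$ are simple real roots of $\wa$, and $I$ is standard with parameter in $\Wa\xi$. This class depends only on $\Wa\xi$ and contains the modules of type $\xi$. It is closed under subquotients and under each $\cL_\alpha$, hence under each $\Theta_\alpha$.

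\begin{theorem}\label{CO}
Let $\xi(K)\notin\Q_{\le0}$ and $X\in\cC(\xi)$. If $H_\n(X)_\theta\ne0$, then $\theta\in\Wa\xi$.
\end{theorem}

We need three lemmas.

\begin{lemma}\label{class}
Let $X\in\cC(\xi)$. Then $\Omega-|\xi|^2$ is locally nilpotent on $X$. For $\lambda\in P_+$, the module $X\otimes L(\lambda)$ has a filtration in which each quotient lies in $\cC(\xi+\nu)$ for some weight $\nu$ of $L(\lambda)$.
\end{lemma}
\begin{proof}
Both assertions pass to subquotients and to filtered modules. By Lemma \ref{loc} they pass from $X$ to $\cL X$. The weights of $L(\lambda)$ form a $\Wa$-stable set, so we may assume that $X=I(Y)$ is standard with parameter $\xi$.

On $Y$ the operator $\Omega$ acts through a central element of $U(\ga_0)$. It therefore acts by $|\xi|^2$, as it does on a highest weight vector of weight $\xi-\rho$. This gives the first assertion.

By the tensor identity, $X\otimes L(\lambda)$ is filtered by the modules $I(Y\otimes V_r)$, where the $V_r$ are the eigenspaces of $d$ in $L(\lambda)$. These are finite dimensional. Let $\chi_\Lambda$ be the infinitesimal character of $\ga_0$ attached to the highest weight $\Lambda$. By Kostant's theorem \cite[Theorem 5.1]{K1}, every central $z\in U(\ga_0)$ satisfies $\prod_\nu(z-\chi_{\xi-\rho+\nu}(z))=0$ on $Y\otimes V_r$, where $\nu$ runs over the weights of $V_r$ with multiplicity. So $Y\otimes V_r$ has a finite filtration whose quotients have infinitesimal characters $\chi_{\xi-\rho+\nu}$.
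\end{proof}

Write $\theta\prec\xi$ if $H_\n(X)_{w\theta}\ne0$ for some $X\in\cC(\xi)$ and some $w\in\Wa$. This relation depends only on the two orbits. By \eqref{laplace} and Lemma \ref{class}, $q-|\xi|^2$ is locally nilpotent on $H_\n(X)$. Hence
\begin{equation}\label{norm}
\theta\prec\xi\quad\Longrightarrow\quad\theta(K)=\xi(K)\ \text{ and }\ |\theta|^2=|\xi|^2 .
\end{equation}
In the next two lemmas $\ell$ is admissible for the level of $\xi$. It stays admissible when the level is raised by a positive rational number.

\begin{lemma}\label{transl}
If $\theta\prec\xi$, $\ell\theta$ is dominant and $\lambda\in P_+$, then $\theta+\lambda\prec\xi+\nu$ for some weight $\nu$ of $L(\lambda)$.
\end{lemma}
\begin{proof}
Let $H_\n(X)_{w\theta}\ne0$ with $X\in\cC(\xi)$. Filter $L(\lambda)$ by $(\ha\oplus\na)$-submodules with one dimensional quotients. This filters the complex $C(X\otimes L(\lambda))$. After localization at $w(\theta+\lambda)$, a quotient belonging to the weight $w\nu$ has cohomology $H_\n(X)_{w(\theta+\beta)}$, where $\beta=\lambda-\nu\in Q_+$. If $\beta\ne0$, Lemma \ref{ineq}(1) gives
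$$\ell\big(|\theta+\beta|^2-|\theta|^2\big)=2(\ell\theta,\beta)+|\beta|^2>0,$$
so this cohomology vanishes by \eqref{norm}. The weight $w\lambda$ occurs exactly once. Therefore
$$H_\n(X\otimes L(\lambda))_{w(\theta+\lambda)}\cong H_\n(X)_{w\theta}\ne0 .$$
Some quotient of the filtration in Lemma \ref{class} must then have nonzero cohomology at $w(\theta+\lambda)$.
\end{proof}

\begin{lemma}\label{rigid}
If $\theta\prec\xi$, then $(\ell\theta)^+=(\ell\xi)^+$.
\end{lemma}
\begin{proof}
We may assume that $y=\ell\theta$ is dominant. Put $x=\ell\xi$. Given $\lambda\in P_+$, choose $\nu$ as in Lemma \ref{transl}. Apply \eqref{norm} to both pairs, subtract, and apply $\ell$. This gives
\begin{equation}\label{lin}
2(y,\lambda)+|\lambda|^2=2(x,\nu)+|\nu|^2 .
\end{equation}
By Lemma \ref{ineq}(2), $(y,\lambda)\le(x^+,\lambda)$. Since $\lambda$ is arbitrary, $\beta=x^+-y$ lies in $\cK$.

Now take $\lambda=j\omega$ for an integer $j\ge1$, and call the resulting weight $\nu_j$. What we just proved, applied to $\theta+j\omega\prec\xi+\nu_j$, shows that
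$$\beta_j=(x+\nu_j)^+-(y+j\omega)\in\cK .$$
By \eqref{lin} and Lemma \ref{ineq}(1),
\begin{equation}\label{bound}
\begin{aligned}
|x|^2-|y|^2&=|x+\nu_j|^2-|y+j\omega|^2\\
&=2(y+j\omega,\beta_j)+|\beta_j|^2\ \ge\ 2j(\omega,\beta_j)\ \ge\ 0 .
\end{aligned}
\end{equation}
Choose $n\geq 1$ such that $nx$ is integral. Then $\Wa x\subset x+\frac1nQ$ and $\Wa\nu_j\subset j\omega+Q$, so $\beta_j\in x-y+\frac1nQ$. The numbers $(\omega,\beta_j)$ thus lie in a discrete subgroup of $\Q$ independent of $j$. By \eqref{bound} they vanish for large $j$. For such $j$ we get $\beta_j=0$, and hence $|x|^2=|y|^2$. This says that $2(y,\beta)+|\beta|^2=0$, so $\beta=0$ by Lemma \ref{ineq}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{CO}]
Choose a finite dimensional $\Q$-subspace $U\subset\C$ containing $1$ such that $\xi,\theta\in U\otimes E$. Let $A$ be the rational affine space of all $\ell\in U^*$ with $\ell(1)=1$. In its real points choose a closed ball $B$ of positive radius on which $\ell(\kappa)>0$. By Lemma \ref{rigid}, each rational point of $B$ lies in one of the affine subspaces
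$$A_w=\{\ell\in A\mid\ell(\theta-w\xi)=0\},\qquad w\in\Wa.$$
The sets $\{\ell\theta\mid\ell\in B\}$ and $\{\ell\xi\mid\ell\in B\}$ are compact and consist of elements of positive level. By proper discontinuity, only finitely many $A_w$ meet $B$. Finitely many proper affine subspaces cannot cover the rational points of a ball, so $A_w=A$ for some $w$. Since $A$ spans $U^*$, we get $\theta=w\xi$.
\end{proof}

\section{The affine Vogan conjecture}\label{vogan}
In this section $\xi$ and $\eta$ have level $\kappa\notin\Q_{\le0}$, and $\eta$ vanishes on $\h_\p$.

\subsection{Dominant weights}
For a $\ba$-finite $\ga$-module $X$, let $Z(X)$ be the generalized weight space of $\h_\fa\oplus\C d$ in $X\otimes F_\g$ for the weight $\eta$. It is stable under $\ha$ and $T$.

\begin{lemma}\label{total}
If $X\in\cC(\xi)$ is $\ba$-finite and $\eta\notin\Wa\xi$, then $H(Z(X),T)=0$.
\end{lemma}
\begin{proof}
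For $h\in\h_\fa\oplus\C d$, let $h_{\rm nil}$ be the locally nilpotent part of its action on $X$. It commutes with $\ga$, since $\ad h$ is semisimple. On $Z(X)$ the element $h$ acts as $\eta(h)+h_{\rm nil}\otimes1$. So by \eqref{T2} there is a $\ga$-endomorphism $A$ of $X$ such that $T^2=A\otimes1$ on $Z(X)$.

Put $X'=\Ker A$ and $B=Z(X')$. Then $X'\in\cC(\xi)$, the space $B$ contains the kernel of $T$ on $Z(X)$, and $T^2=0$ on $B$. It suffices to show that the complex $(B,T)$ is acyclic.

By \eqref{T2}, $\h_\p$ acts by zero on $H(B,T)$. Hence $h-\eta(h)$ is locally nilpotent on $H(B,T)$ for every $h\in\ha$, and
$$H(B,T)=H(B,T)_\eta=H(B_\eta,T).$$
The complex $(B,\partial^+)$ is a direct summand of $C(X')\otimes\Sp$. By Theorem \ref{CO}, $(B_\eta,\partial^+)$ is acyclic.

Let $b\in B_\eta$ satisfy $Tb=0$, and let $b_j$ be its component of highest exterior degree. By \eqref{T}, $\partial^+b_j=0$. So $b_j=\partial^+b'$ with $b'$ of degree $j-1$, and $b-Tb'$ is a $T$-cycle of lower top degree. Degrees are nonnegative, so by induction $b$ is a $T$-boundary.
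\end{proof}

\begin{prop}\label{dominant}
Let $X\in\cC(\xi)$ be $\ba$-finite and let $\eta$ be $\fa$-dominant. If $L_\fa[\eta]$ is a subquotient of $H_D(X)$, then $\eta\in\Wa\xi$.
\end{prop}
\begin{proof}
Let $N'$ be the generalized eigenspace of $\Omega_\fa$ in $X\otimes F_\p$ for the eigenvalue $|\eta|^2$. The hypothesis implies that $H(N'_{[\eta]},D)\ne0$.

We have $N'_{[\eta+\beta]}=0$ for $0\ne\beta\in Q_{\fa,+}$. Otherwise, by $\ba$-finiteness, $N'$ would contain a highest weight vector with parameter $\eta+\beta'$, where $0\neq\beta'\in Q_{\fa,+}$. This would force $|\eta+\beta'|^2=|\eta|^2$, against dominance. It follows that
$$Z(X)\cap(N'\otimes F_\fa)=N'_{[\eta]}\otimes\Sp_\fa .$$
By the second expression in \eqref{T}, $T$ commutes with $\Omega_\fa$. So this space is a direct summand of $(Z(X),T)$. It lies in degree $0$ for $\bigwedge\na_{\fa,-}$, so $T=D\otimes1$ on it. Thus $H(Z(X),T)\ne0$, and Lemma \ref{total} applies.
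\end{proof}

\subsection{The final step}
The next lemma is essentially \cite[Corollary 7.2]{KMP}. We include a short proof of the form we need.

\begin{lemma}\label{nonvan}
If $X$ is a highest weight $\ga$-module with parameter $\eta$, then $L_\fa[\eta]$ is a subquotient of $H_D(X)$.
\end{lemma}
\begin{proof}
Let $v$ be the highest weight vector. Let $\pi$ be the projection of $X\otimes F_\g$ onto its top $\ha$-weight space $v\otimes\Sp$. Since $\eta(\h_\p)=0$, the first expression in \eqref{T} gives $\pi T=T\pi=0$.

Take nonzero $z\in v\otimes\Sp_\p$ and $s\in\Sp_\fa$. Then $0=T(z\otimes s)=Dz\otimes s+\partial_\fa^+(z\otimes s)$. Comparing degrees, $Dz=0$ and $\na_\fa z=0$. If $z=Dy$, then, since $\pi\partial^+_\fa=0$, we get $0=\pi T(y\otimes s)=z\otimes s$, which is false. So the class of $z$ is a nonzero highest weight vector with parameter $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
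Put $\eta=\mu+\rho_\fa$, and choose $\alpha_1,\dots,\alpha_n$ and $\eta_n$ as in Lemma \ref{chain}. The module $X=\Theta_{\alpha_n}\cdots\Theta_{\alpha_1}M$ lies in $\cC(\xi)$. By Proposition \ref{theta}, applied $n$ times, it is $\ba$-finite and $L_\fa[\eta_n]$ is a subquotient of $H_D(X)$. Proposition \ref{dominant} gives $\eta_n\in\Wa\xi$.

By Lemma \ref{nonvan}, the same argument with the same roots applies to the Verma $\ga$-module with parameter $\eta$. It gives $\eta_n\in\Wa\eta$. Hence $\eta\in\Wa\xi$.
\end{proof}

\begin{rem}\label{critical}
The level $k=-g$ must be excluded. Take $\sigma=1$ and $\fa=\g$, so that $H_D(M)=M$. Let $M$ be the Verma module with parameter $\xi=0$. The Sugawara operator lowering $d$ by one commutes with $L\g$ at this level. It produces a nonzero highest weight vector with parameter $-\delta$, whereas $\Wa\xi=\{0\}$.
\end{rem}

\section{Negative level}\label{neg}
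We now prove Theorem \ref{negative}. Dominant weights are no longer available. Instead we realize $M$ inside a tensor product and use the Dirac operator of $\g\oplus\g$.

\subsection{The setup}
After adding a constant to the action of $d$, we may assume $\xi\in E$. Then $b=-\xi$ is regular of positive level. Choose an integer $m\ge1$ such that $mb$ is integral, and set
$$t_1=m+1,\quad t_2=-m,\quad M_1=L(t_1\xi-\rho),\quad M_2=L(mb^+-\rho).$$
The module $M_i$ has level $t_i\kappa-g$ and Casimir eigenvalue $t_i^2|\xi|^2$. By regularity $M_2$ is integrable. So is $V=M_2\otimes F_\g$. Its weights lie in $mb^+-Q_+$, and the weight $mb^+$ has multiplicity $\dim\Sp$.

\begin{lemma}\label{extreme}
Let $a\in E_\R$ have the same level and norm as $b$, and let $\nu$ be a weight of $V$. If $|a+\nu|^2\ge t_1^2|b|^2$, then $a\in\Wa b$ and $\nu=ma$.
\end{lemma}
\begin{proof}
By Lemma \ref{ineq}(2),
$$|a+\nu|^2\le|a^++mb^+|^2=t_1^2|b|^2-m|a^+-b^+|^2 .$$
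The element $a^+-b^+$ has level zero, so its norm is nonnegative, and hence zero. Thus $a^+-b^+\in\R\delta$, and equality of the norms gives $a^+=b^+$. Equality now holds above. If $wa=b^+$, this means that $(b^+,mb^+-w\nu)=0$. By regularity $w\nu=mb^+$.
\end{proof}

Consider $Z=(M_1\otimes F_\g)\otimes(M_2\otimes F_\g)$, and use subscripts $1,2$ for operators on the two factors. Choose $\tau_i\in\C$ with $\tau_i^2=t_i$. Since $t_1+t_2=1$, the substitution
$$\bar x=\tau_1\bar x_1+\tau_2\bar x_2,\qquad\bar x'=-\tau_2\bar x_1+\tau_1\bar x_2$$
is orthogonal. It preserves the space of annihilation operators and the diagonal action of $\ga$ on $F_\g\otimes F_\g$. It therefore identifies $Z$ with $Y\otimes F_\g$, where $Y=M_1\otimes V$ has level $k$. Here the $\bar x'$ act on $V$ and the $\bar x$ act on the last factor. Operators without subscripts $1,2$ refer to the $\ga$-module $Y$.

The operator
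$$\mathcal D=\tau_1^{-1}D_{\g,1}+\tau_2^{-1}D_{\g,2}$$
satisfies the first two relations in \eqref{rel}. So $\Gamma=\mathcal D-D_\g$ supercommutes with all $x$ and $\bar x$. Its normally ordered expression thus contains no $\bar x$, and $\Gamma$ is an odd $\ga$-endomorphism of $Y$. In particular it anticommutes with $D_\g$, and the last relation in \eqref{rel} gives
\begin{equation}\label{gamma}
2\Gamma^2=|\xi|^2-\Omega\quad\text{on }Y .
\end{equation}

\begin{lemma}\label{summand}
Up to parity, $(M,0)$ is a direct summand of $(Y,\Gamma)$.
\end{lemma}
\begin{proof}
Let $Y'$ be the generalized eigenspace of $\Omega$ for $|\xi|^2$. The module $Y$ is filtered by highest weight modules with parameters $t_1\xi+\nu$, where $\nu$ is a weight of $V$. If such a parameter has norm $|\xi|^2$, Lemma \ref{extreme} applied to $a=-t_1\xi-\nu$ shows that it equals $\xi$. So $Y'$ has weights in $\Lambda-Q_+$ and is generated by its $\Lambda$-weight space.

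Since $M_1$ is irreducible and $V$ is completely reducible, $Y$ and $Y'$ are isomorphic to their contragredient duals. Hence every nonzero submodule of $Y'$ meets the $\Lambda$-weight space. It follows that $Y'=M\otimes R$ for a finite dimensional superspace $R$. On it $\Gamma=1\otimes\gamma$, and $\gamma^2=0$ by \eqref{gamma}. It remains to show that $H(R,\gamma)\ne0$.

Suppose not. By \eqref{gamma}, $\Gamma$ is invertible on the other generalized eigenspaces. So there is an odd $\ga$-endomorphism $\varepsilon$ of $Y$ with $[\Gamma,\varepsilon]=1$. The operator
$$T'=\mathcal D-D^0=\Gamma+\partial^++\partial^-$$
then satisfies $[T',\varepsilon]=1$, whence $H(Z,T')=0$.

On the other hand, $T'$ commutes with the action of $\ha$ on each of the two factors of $Z$. Consider the weight space of weight $(t_1\xi,t_2\xi)$. The weight $t_1\xi$ of $C(M_1)$ has multiplicity one. So does the weight $t_2\xi=mb$ of $C(M_2)$, because the character of $V$ is $\Wa$-invariant. Hence this weight space is nonzero, and the $\partial_i^\pm$ vanish on it. Let $h\in\h_0$ correspond to $\xi|_{\h_0}$. By \eqref{split}, on this space
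$$\mathcal D=\tau_1^{-1}t_1\bar h_1+\tau_2^{-1}t_2\bar h_2=\bar h=D^0 .$$
So $T'$ vanishes on a nonzero direct summand of $(Z,T')$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{negative}}
Let $L_\fa[\eta]$ be a subquotient of $H_D(M)$. By \eqref{square}, $|\eta|^2=|\xi|^2$. The operator $P=\mathcal D-D_\fa=\Gamma+D$ acts on $Y\otimes F_\p$. By Lemma \ref{summand}, $L_\fa[\eta]$ is a subquotient of $H(Y\otimes F_\p,P)$.

Undoing the substitution on the fermions from $\p$ identifies the $\wa$-module $Y\otimes F_\p$ with $N_1\otimes V$, where $N_1=M_1\otimes F_\p$. Let $D_1=D_{\g,1}-D_{\fa,1}$ be the Dirac operator of $N_1$. It supercommutes with $x_1$ and $\bar x_1$ for $x\in L\fa$, and with all operators on the second factor of $Z$. So it anticommutes with $D_{\fa,1}$, $D_{\g,2}$ and $D_\fa$. Therefore
$$[P,D_1]=2\tau_1^{-1}D_1^2=\tau_1^{-1}\big(t_1^2|\xi|^2-\Omega_{\fa,1}\big).$$
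The right side commutes with $P$ and $D_1$. On the generalized eigenspaces where it is invertible, $\Ker P\subset\Ima P$. Hence $L_\fa[\eta]$ is a subquotient of $N_1'\otimes V$, where $N_1'\subset N_1$ is the generalized eigenspace of $\Omega_\fa$ for $t_1^2|\xi|^2$.

For $\nu\in\ha^*$ write $\nu=\nu_\fa+\nu_\p$, with $\nu_\p$ the orthogonal projection to $\h_\p^*$. The module $N_1'\otimes V$ is filtered by highest weight $\wa$-modules with parameters $\eta_1+\nu_\fa$, where $|\eta_1|^2=t_1^2|\xi|^2$ and $\nu$ is a weight of $V$.

Since $\kappa\ne0$, the Kac--Kazhdan theorem \cite[Theorem 2]{KK} says that the parameters of the irreducible subquotients of a highest weight $\wa$-module are conjugate to its parameter under the Weyl group of $\wa$. (Apply it to each minimal $\sigma$-stable ideal of $[\fa,\fa]$; the center of $\fa$ contributes an irreducible Fock module.) This group permutes the $\nu_\fa$, because $V$ is $\wa$-integrable. So there is a weight $\nu$ of $V$ with
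$$|\eta-\nu_\fa|^2=t_1^2|\xi|^2 .$$

By the hypothesis on $\h_\fa$, both projections preserve $E_\R$. Hence $|\nu_\p|^2\ge0$. Also $\eta\in E_\R$, being the projection of a weight of $M\otimes F_\g$. Thus $a=-\eta$ satisfies
$$|a+\nu|^2=|a+\nu_\fa|^2+|\nu_\p|^2\ge t_1^2|b|^2,$$
and Lemma \ref{extreme} gives $\eta\in\Wa\xi$.\qed

\section{Proofs of technical results}\label{tech}
\subsection{Proof of Lemma \ref{chain}}\label{pfchain}
The center of $\fa$ contributes only roots $r\delta$ with $r\in\Q$. Indeed, let $z\in\g^{\bar r}$ be central in $\fa$, with $r$ irrational. Then $\ad z$ is nilpotent on $\g$ and commutes with $\ad\fa$. So $(z,\fa)=0$, and $z=0$.

On each simple ideal of $\fa$ the form is a positive rational multiple of its Killing form. The description of roots in Section \ref{basic} now shows that every nonzero $\beta\in Q_{\fa,+}$ satisfies either $|\beta|^2\in\Q_{>0}$ or $\beta\in\Q_{>0}\delta$.

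Fix an admissible $\ell$. The positive real roots of $\wa$ lie in finitely many progressions $\beta+\Z_{\ge0}\delta$, and $\ell((\eta,\delta))>0$. So only finitely many of them satisfy $\ell((\eta,\beta))<0$. If a simple root $\alpha$ is among these, then $(\eta,\alpha^\vee)\notin\Z_{>0}$. Replacing $\eta$ by $s_\alpha\eta$ lowers their number by one, since $s_\alpha$ permutes the other positive real roots.

After finitely many steps we reach $\eta_n$ with $\ell((\eta_n,\beta))\ge0$ for all $\beta\in Q_{\fa,+}$. For $\beta\ne0$ the dichotomy above gives
$$\ell\big(|\eta_n+\beta|^2-|\eta_n|^2\big)=2\ell((\eta_n,\beta))+|\beta|^2>0 .$$
So $\eta_n$ is $\fa$-dominant.\qed

\subsection{Proof of Lemma \ref{loc}}\label{pfloc}
The space $\cL X$ is the cokernel of $u-f$ on $\cP\otimes_\C X$. On $\cP\otimes_\C X$, the right side of \eqref{action} is the operator $\tilde a=\exp(-\partial_u\ad f)(a)$. We have
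$$[u,\tilde a]=\widetilde{[f,a]}=[f,\tilde a],$$
so $\tilde a$ descends to $\cL X$. The map $a\mapsto\tilde a$ is multiplicative by the Leibniz rule. Hence $\cL X$ is a module. It is restricted because $\ad f$ is nilpotent and homogeneous for $d$. Exactness follows from flatness of $\cP$, and tensor products commute with directed unions.

Suppose that $a=\sum_ia_i$, where each vector is killed by almost all $a_i$ and a fixed power of $\ad f$ kills every $a_i$. The vector $((\ad f)^ja_i)v$ is a combination of the $f^pa_if^{j-p}v$, so it vanishes for almost all $i$. Therefore
\begin{equation}\label{sums}
\cL(a)=\sum_i\cL(a_i).
\end{equation}
This applies to the normally ordered expression for $\Omega$. So the Casimir operator of $\cL X$ is $\cL(\Omega)$, which equals $1\otimes\Omega$ because $[f,\Omega]=0$. This proves (1).

Let $V$ be $L(\lambda)$ or $F_\p$, and write $f_X,f_V$ for the action of $f$ on $X$ and $V$. Since $f_V$ is locally nilpotent, $\Phi=\exp(\partial_uf_V)$ is an automorphism of $\cP\otimes X\otimes V$. Let $a\in\operatorname{End}X$ and $b\in\operatorname{End}V$ be killed by powers of $\ad f$. Then
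$$\Phi\,(u-f_X-f_V)\,\Phi^{-1}=u-f_X,\qquad\Phi\,\widetilde{(a\otimes b)}\,\Phi^{-1}=\tilde a\otimes b .$$
So $\Phi$ induces an isomorphism $\cL(X\otimes V)\to\cL X\otimes V$ taking $\cL(a\otimes b)$ to $\cL(a)\otimes b$. This gives the isomorphisms of modules in (2) and (3).

Finally, $D$ is a sum of monomials $a\otimes b$ of bounded length in elements of $L\p$ and fermions. A fixed power of $\ad f$ kills all of them, and each vector is killed by almost all of them. By \eqref{sums}, $\Phi$ takes $\cL(D)$ to the Dirac operator of $\cL X$. Since $D$ commutes with $f$, we have $\cL(D)=1\otimes D$.\qed

\end{document}
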